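# Scaling Laws for the Effective Homology of Two-Dimensional Quantum Spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Betti numbers of dynamical triangulations, coarse-grained at a resolution $\delta$, have been proposed as a measure of quantum foam and studied numerically. We determine their scaling in two-dimensional Euclidean quantum gravity. For triangulations with $N$ vertices, we prove that the expected number of baby bubbles with at least $n$ coarse-grained triangles lies between two constant multiples of $N\delta^{-4}n^{-3/2}$. The bounds are uniform from the lattice cut-off up to a fixed fraction of the system size. Hence $\langle\beta_2\rangle$ is of order $N/\delta^4$, the foam survives the continuum limit, and the bubbles have string susceptibility exactly $-1/2$ at every resolution.

## 1. Quantum foam, away from the cut-off

Dynamical triangulations allow us to ask quantitative questions about spacetime at the Planck scale. An answer is physical only if it persists at distances much larger than the lattice spacing, which is the regime hardest to simulate. In two dimensions one can hope to settle such questions analytically.

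We do so for the *effective homology* of van der Duin, Loll, Schiffer and Silva [1,2] (see also [3]). They coarse-grain each triangulation at a resolution $\delta$. Thin necks then pinch, and the sphere turns into a collection of "bubbles" counted by the Betti number $\beta_2$. Their Monte Carlo data show a steep decrease of $\langle\beta_2\rangle$ with $\delta$. At the single resolution $\delta=2$, their fits of the bubble volumes give a string susceptibility between $-0.486$ and $-0.523$. This leaves open the law of the decrease, the exact exponent, and the fate of the bubbles when $\delta$ is large in lattice units. We answer these three questions for the same ensemble and the same coarse-graining.

The closest analytic work concerns necks. Jain and Mathur [4] counted baby universes with minimal necks by gluing, and gave scaling arguments for longer necks. Le Gall and Lehéricy [5] bounded the probability that a cycle of length $\epsilon r$ cuts off a ball of radius $r$ in the infinite random quadrangulation. Riera [6] showed that in the continuum this probability is of order $\epsilon^2$. Le Gall [7] counted the components outside a ball in the Brownian sphere. Counting bubbles requires more, because a neck need not pinch, several necks can lead to the same bubble, and the sample points depend on the geometry.

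## 2. Path integral and disc amplitudes

As in [1], we sum over triangulations $T$ of the two-sphere with multiple edges allowed and loops forbidden. We fix the number $N$ of vertices, so that there are $N_2=2N-4$ triangles. The average $\langle\cdot\rangle$ weights $T$ by the inverse order of its automorphism group.

Marking a uniformly random oriented edge, the *root*, gives the uniform law $P_N$ on rooted triangulations. If $\rho$ is the origin of the root and $F\ge0$, then

$$\Big\langle\sum_u F(u)\Big\rangle\le\Big\langle\sum_u \deg(u)F(u)\Big\rangle=(6N-12)\,E_NF(\rho).\tag{1}$$

Let $d$ be the link distance and $B(u,r)=\{u':d(u,u')<r\}$. For a vertex set $U$, let $|U|$ be its size and $\mu(U)$ the sum of its degrees. Positive constants $c,C$ may change from line to line but never depend on $N$, $\delta$ or $n$. We write $f\asymp g$ for $cg\le f\le Cg$, and $\|\cdot\|_k$ for the $L^k$ norm. We also put

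$$\Omega=N/\delta^4,\qquad \Psi_y(z)=z\,\mathbf 1\{z\ge y\}.$$

The function $\Psi_y$ is nondecreasing and superadditive on $z\ge0$.

A *disc* $D$ is a rooted triangulation of a simple $p$-gon, and $|D|$ is its number of inner vertices. The number of discs with $|D|=m$ is (see [8, Sec. 2.1])

$$\phi_p(m)=\frac{2^{m+1}(2p-3)!\,(2p+3m-4)!}{(p-2)!^2\,m!\,(2p+2m-2)!}.\tag{2}$$

Slitting the root open identifies rooted spheres with discs having $p=2$ and $m=N-2$. Put $x=2/27$ and $w(m)=x^m\phi_2(m)\asymp(m+1)^{-5/2}$. Taking ratios in $p$ gives

$$x^m\phi_p(m)=9^{p-2}h(p)\,w(m)\,g_p(m),\tag{3}$$

$$h(p)=\prod_{j=2}^{p-1}\frac{2j-1}{2j-2}\asymp\sqrt p,\qquad g_p(m)=\prod_{j=2}^{p-1}\frac{(m+\frac{2j-2}3)(m+\frac{2j-3}3)}{(m+j)(m+j-\frac12)}.$$

Each factor of $g_p$ increases with $m$ and lies between $(1+j/m)^{-2}$ and $1$. Thus $g_p$ is nondecreasing and $e^{-p^2/m}\le g_p(m)\le1$.

The *Boltzmann disc* $D_p$ has law $x^{|D|}/Z_p$, where $Z_p\asymp9^pp^{-5/2}$ [8]. By (3), $P(|D_p|=m)\asymp p^3w(m)g_p(m)$, and therefore

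$$E\Psi_y(|D_p|)\le Cp^3y^{-1/2},\qquad E|D_p|\le Cp^2,\qquad P(|D_p|\ge p^2)\ge c.\tag{4}$$

We use one continuum limit, due to Albenque, Holden and Sun [9, Thm. 1.1]. Give each edge of $D_p$ length $\sqrt{3/2}\,p^{-1/2}$ and each inner vertex mass $\frac32p^{-2}$. As $p\to\infty$, the disc with its boundary curve converges in law to the free Brownian disc of perimeter 1, in the Gromov–Hausdorff–Prokhorov–uniform topology. In particular, $\operatorname{diam}(D_p)/\sqrt p$ is tight.

## 3. Coarse-graining and the tree of bubbles

A vertex set is *$\delta$-separated* if its pairwise distances are at least $\delta$. The procedure of [1,2] selects a maximal $\delta$-separated set $S$ of *seeds*. It assigns every vertex to a nearest seed, in such a way that the resulting Voronoi cells $A_s$ are connected. Then

$$B(s,\delta/2)\subset A_s\subset B(s,\delta).$$

We allow any rule, random or not, for choosing the seeds and breaking ties, with one restriction. For $\delta=2$, a tied vertex must choose uniformly among its nearest seeds, as it does in [2].

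The proofs also use *$L$-partitions*, for a fixed integer $L\ge1$. These are partitions of the vertices into connected cells $A_s\ni s$ with $\delta$-separated seeds and $A_s\subset B(s,L\delta)$. Constants may depend on $L$.

The cell boundaries consist of the dual edges that cross edges joining different cells. The coarse-grained complex $T_\delta$ has a vertex for each cell, an edge for each boundary segment, and a triangle for each triple point. Call a connected component of the boundary graph a *wall*. By the Jordan curve theorem, the incidence graph of cells and walls is a tree $\mathcal T$.

A wall without triple points is a circle and contributes a single edge to $T_\delta$. A wall with $n>0$ triple points is a connected trivalent planar graph. Its dual is a sphere with $n$ triangles and $n/2+2$ vertices, called a *bubble*. Thus $T_\delta$ consists of spheres and edges glued at vertices along a tree, and

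$$\beta_0=1,\qquad\beta_1=0,\qquad\beta_2=\#\{\text{bubbles}\},\tag{5}$$

in agreement with [1].

Give each cell the weight $|A_s|$ and each wall the weight zero. Choose a *centre* $o$ of $\mathcal T$, meaning a node whose removal leaves components of weight at most $N/2$, and root the tree there. A *baby bubble* is a bubble other than $o$.

A wall $X\ne o$ has a parent cell $A$. The cells below $X$ form a vertex set $U(X)$, which is a union of components of $T\setminus A$ and has $|U(X)|\le N/2$.

## 4. Betti numbers: scaling laws

Let $b_{\ge n}(\delta)$ be the number of baby bubbles with at least $n$ triangles.

**Theorem.** *There are constants $c_0,c,C>0$, independent of the coarse-graining rule, such that the following hold for all integers $\delta\ge2$.*

*(i) For $2\le n\le c_0\Omega$,*

$$c\,\frac N{\delta^4}\,n^{-3/2}\le\langle b_{\ge n}(\delta)\rangle\le C\,\frac N{\delta^4}\,n^{-3/2}.\tag{6}$$

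*(ii) For each $\epsilon>0$ there is $k$, independent of $\delta$, with the following property. If $\Omega$ is large enough, then with probability at least $1-\epsilon$ the centre is a bubble with between $\Omega/k$ and $k\Omega$ triangles, and every other bubble has at most $k\Omega^{2/3}$ triangles.*

Every bubble has at least two triangles, so the case $n=2$ gives

$$\langle\beta_2(\delta)\rangle\asymp N/\delta^4\qquad\text{for }2\le\delta\le cN^{1/4}.\tag{7}$$

The Betti number therefore measures the Hausdorff dimension $d_H=4$ [10]. In the continuum limit one holds $\delta/N^{1/4}=\varepsilon$ fixed, and for small $\varepsilon$ the expectation $\langle\beta_2\rangle$ stays of order $\varepsilon^{-4}$.

Next, subtract (6) at $Kn$ from (6) at $n$, for a large constant $K$. The expected number of baby bubbles with volume in $[n,Kn)$ is again of order $\Omega n^{-3/2}$. Comparison with the abundance $n^{\gamma_{\rm str}-2}$ fitted in [1] gives $\gamma_{\rm str}=-1/2$ at every resolution. Part (ii) establishes the "mother bubble" described qualitatively in [1].

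Sections 5–9 prove the theorem.

## 5. Exploring geometry layer by layer

Peeling by layers [8,11,12] reveals a rooted triangulation step by step. The unexplored region, or *hole*, is initially the disc of perimeter 2 obtained by slitting the root. Among its boundary vertices closest to $\rho$ we pick a *pivot*, and keep it until it leaves the boundary.

Each step reveals the triangle behind the boundary edge to the right of the pivot. Either its third vertex is new, or the triangle splits the hole in two. In the second case one part is retained as the hole and the other is *swallowed*, that is, revealed entirely.

Let $p_t$ be the perimeter after step $t$. If that step swallows a disc $D^t$, let $q_t$ be its perimeter and $v_t=|D^t|$. Such a step removes $q_t-1$ boundary vertices. For a step that finds a new vertex, put $q_t=v_t=1$.

A *history* records a sequence of steps. Its *skeleton* omits the interiors of the swallowed discs. A new vertex is exactly one unit farther from $\rho$ than the pivot, so we can choose pivots by a fixed rule that uses only the skeleton.

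Let $\sigma_r$ be the first time at which all boundary vertices are at distance $r$ from $\rho$. The times $\sigma_r\le t<\sigma_{r+1}$ form a *layer*. The vertices lying neither in the hole nor on its boundary at time $\sigma_r$ form the *hull* $H_r\supset B(\rho,r)$. Euler's formula gives

$$|H_r|\le V_r,\qquad\mu(H_r)\le6V_r,\qquad\text{where }V_r=\sum_{t\le\sigma_r}v_t.\tag{8}$$

At infinite volume the exploration has the following law $P_\infty$ [8,12]. The perimeter jumps from $p$ to $p+i\ge2$ with probability $\nu(i)h(p+i)/h(p)$. Here

$$\nu(1)=2/3,\qquad \nu(-k)=2\cdot9^{-k}Z_{k+1}\asymp k^{-5/2}\quad(k\ge1)$$

is a probability distribution of mean zero. Discs are equally likely to be swallowed on either side, and given the skeleton they are independent Boltzmann discs. A history $\omega$ with $\sum v_t=V$ and final perimeter $p$ thus has

$$P_\infty(\omega)=x^V9^{p-2}h(p).\tag{9}$$

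**Lemma 1.** *Under $P_\infty$:*

*(a) From any starting perimeter, the expected number of times with $p_t\in[\ell,2\ell)$ is at most $C\ell^{3/2}$.*

*(b) The sum $\Sigma_r=\sum_{t\le\sigma_r}q_t^2$ satisfies $\|\Sigma_r\|_k\le C_kr^4$ for all $k\ge1$.*

*(c) $P_\infty(|B(\rho,r)|<z^4)\le Ce^{-cr/z}$ for all $z>0$.*

*Proof.* (a) The process $1/h(p_t)$ is a positive supermartingale. At perimeter $p$ its expected decrement is $h(p)^{-1}\sum_{k\ge p-1}\nu(-k)\ge cp^{-2}$. Summing decrements from the first visit to $[\ell,2\ell)$ bounds the expected number of visits by $C\ell^2/h(\ell)$.

(b) For $0<\theta\le1$, the mean and tail of $\nu$ give $\sum_i\nu(i)e^{\theta i}\le e^{C\theta^{3/2}}$. The perimeter increases in unit steps, so it must pass $\ell$ to reach $2\ell$. A path from $\ell$ to $2\ell$ is at most $h(2\ell)/h(\ell)\le C$ times as likely as for the walk with steps $\nu$. For $p_t^*=\max_{i\le t}p_i$, Doob's inequality with $\theta=t^{-2/3}$ gives

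$$P_\infty(p^*_t\ge2\ell)\le Ce^{-\ell/t^{2/3}}.\tag{10}$$

Any two consecutive steps remove a pivot with conditional probability at least $c$, by swallowing a disc on the left. So $t$ steps remove at least $ct$ pivots, except with probability $Ce^{-ct}$. If $\sigma_r>t$, they have removed at most $rp_t^*$ pivots. By (10), $P_\infty(\sigma_r>t)\le Ce^{-ct^{1/3}/r}$. Using (10) once more, $\sigma_r/r^3$ and $p^*_{\sigma_r}/r^2$ have bounded moments of all orders.

For nonnegative adapted variables $\xi_t$, Burkholder's inequality [13] states

$$\Big\|\sum\xi_t\Big\|_k\le C_k\Big(\Big\|\sum E[\xi_t\mid\text{past}]\Big\|_k+\|\max\xi_t\|_k\Big).$$

Apply it to $\xi_t=q_t^2\mathbf 1\{t\le\sigma_r\}$, using $q_t\le p_{t-1}$ and $E[q_t^2\mid\text{past}]\le C\sqrt{p_{t-1}}$.

(c) We may assume that $z$ is a positive integer. Start at the beginning of a layer, and let $\tau$ be the next step with $z^2\le q_\tau-1\le2z^2$.

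When $p_t\ge4z^2$, the next step is of this kind with probability at least $cz^{-3}$. These times therefore contribute at most $Cz$ to $E\sum_{t<\tau}1/p_t$. By (a), summed over dyadic $\ell$, so do the times with $p_t<4z^2$.

A layer starting at perimeter $\ell$ ends only when $\ell$ boundary vertices have been removed, and a step removes at most $2/3$ on average. With conditional probability at least $5/6$, the layer is thus unfinished after $\lfloor\ell/4\rfloor$ steps. In that case it either contains $\tau$ or contributes at least $1/8$ to $\sum_{t<\tau}1/p_t$. Hence the expected number of layers begun before $\tau$ is at most $Cz$.

By (4) and tightness of the diameter, with probability at least $c$ the disc $D^\tau$ has at least $z^4$ vertices and diameter at most $Cz$. Each block of $Cz$ layers therefore swallows such a disc with conditional probability at least $c$. For large $r/z$, one success before layer $r/2$ gives $|B(\rho,r)|\ge z^4$. ∎

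At finite volume we always retain the part of the hole with more inner vertices, breaking ties by a fixed rule. Fix $J=120$. Call the exploration *regular up to $r$* if it reaches $\sigma_r$ with at least $4^{-J}(N-2)$ inner vertices left in the hole.

**Lemma 2.** *For any function $F\ge0$ of the history up to $\sigma_r$,*

$$E_N[F;\text{regular}]\le CE_\infty F,\qquad P_N(\text{not regular})\le C(r^4/N)^J.\tag{11}$$

*Moreover, for $r^4\le N\le\infty$,*

$$P_N(|B(\rho,r)|<\epsilon r^4)\le C\epsilon^{60}.\tag{12}$$

*Proof.* By (3) and (9), a history that leaves $m$ inner vertices satisfies

$$P_N(\omega)\le\frac{\phi_p(m)}{\phi_2(N-2)}\le\frac{w(m)}{w(N-2)}P_\infty(\omega).$$

This gives the first bound.

For the second we may assume $N$ large. Let $\tau_i$ be the first time at which fewer than $4^{-i}(N-2)$ inner vertices remain, with $\tau_0=0$. Up to $\tau_J$, no step removes more than half of the remaining vertices. So each interval $(\tau_{i-1},\tau_i]$ with $i\le J$ removes at least $4^{-J}(N-2)$ of them, and the history up to $\tau_J$ has $P_N(\omega)\le CP_\infty(\omega)$. Markov's inequality, conditional independence of the discs, and (4) give

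$$P_N(\text{not regular})\le CN^{-J}E_\infty\sum_{t_1<\dots<t_J\le\sigma_r}v_{t_1}\cdots v_{t_J}\le CN^{-J}E_\infty\Sigma_r^J.$$

Now use Lemma 1(b).

For (12) we may assume $r^{-4}<\epsilon<1$. Applying (11) and Lemma 1(c) at the smaller radius $\lceil\epsilon^{1/8}r\rceil$ bounds the probability by $C\epsilon^{J/2}+C\exp(-c\epsilon^{-1/8})$. ∎

## 6. Counting seeds

Seeds need not be typical vertices, so (1) does not apply to them directly. We construct a weight that dominates every possible choice of seeds. Let $a_0$ be the power of two with $a_0\le\delta/2<2a_0$, and put

$$W(u)=\frac1{a_0^4}+\sum_{a<a_0}\frac{a_0}{a^5}I_a(u),\qquad I_a(u)=\mathbf 1\Big\{|B(u,a)|<\frac{32a^5}{a_0}\Big\},\tag{13}$$

where $a$ runs over $1,2,4,\dots$. For every vertex $s$,

$$\sum_{u\in B(s,a_0)}W(u)\ge1.\tag{14}$$

To see this, take the largest power of two $a\le a_0$ with $|B(s,a)|\ge a^5/a_0$. It exists because $a=1$ qualifies. If $a=a_0$, the constant term in (13) suffices. Otherwise $|B(s,2a)|<32a^5/a_0$, so $I_a=1$ throughout $B(s,a)$.

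By (12), $\|I_a(\rho)\|_{10}\le C(a/a_0)^6$. Let $\Pi_\delta$ be the largest size of a $\delta$-separated set. The balls $B(s,a_0)$ around such a set are disjoint, so $\Pi_\delta\le\sum_uW(u)$. With (1) and Jensen's inequality we obtain, for $\Omega\ge1$,

$$\|W(\rho)\|_{10}\le C\delta^{-4},\qquad\|\Pi_\delta\|_{10}\le C\Omega.\tag{15}$$

The first bound also holds under $P_\infty$.

For a disc $D$, let $\pi(D)$ be the largest size of a $\delta$-separated set at distance at least $\delta$ from the boundary.

**Lemma 3.** *For $y>0$, $\;E\Psi_y(\pi(D_q))\le Cq^3\delta^{-6}\max(y,1)^{-1/2}$.*

*Proof.* We first show that $P_M(\Pi_\delta\ge y)\le C(M/y\delta^4)^2$ for $y\ge2$. For $M\ge\delta^4$ this follows from (15).

For $M<\delta^4$, put $\delta'=\lfloor M^{1/4}\rfloor$. Take a $\delta$-separated set with at least two points. From each point, follow a geodesic for a distance $\delta/4$ and mark every $\delta'$-th vertex. This shows that $\Pi_{\delta'}\ge(\delta/4\delta')\Pi_\delta$. The claim follows from $\|\Pi_{\delta'}\|_8\le C$, which is (15), or is trivial if $\delta'=1$.

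Adding $\rho$ to a set counted by $\pi(D_2)$ gives a $\delta$-separated set in the sphere. Hence, for $y\ge1$,

$$P(\pi(D_2)\ge y)\le C\sum_MM^{-5/2}\min\{1,(M/y\delta^4)^2\}\le C(y\delta^4)^{-3/2}.$$

This proves the lemma for $q=2$.

For general $q$ we use a form of the change of measure in [8,14]. Let $\mathcal H_q$ be the set of histories stopped on first reaching perimeter $q$. By Lemma 1(a), $P_\infty(\mathcal H_q)=1$. Filling the hole of $\omega\in\mathcal H_q$ with a disc $D$ gives a disc $\omega\cup D$ of perimeter 2. By (9),

$$P(D_2=\omega\cup D)\asymp q^{-3}P_\infty(\omega)\,P(D_q=D).\tag{16}$$

Suppose two histories in $\mathcal H_q$ fit the same triangulation. They agree up to a step at which they retain different parts, so their final holes have disjoint interiors. The sum of $\Psi_y(\pi(D))$ over all such holes is therefore at most $\Psi_y(\pi(D_2))$. Averaging with (16) gives $E\Psi_y(\pi(D_q))\le Cq^3E\Psi_y(\pi(D_2))$. ∎

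We now measure how much a ball of radius $R=(L+2)\delta$ can cut off. Put

$$Y_t=v_t/\delta^4+\pi(D^t),\qquad Y=\sum_{t\le\sigma_R}Y_t,$$

where the $\pi$ term is zero if nothing is swallowed. For an oriented edge $e$ of $T$, let $\tilde Y(e)=Y$ if the exploration rooted at $e$ is regular up to $R$, and $\tilde Y(e)=\Omega+\Pi_\delta$ otherwise. Let $\Theta(s)$ be the minimum of $\tilde Y(e)$ over edges starting in $B(s,a_0)$.

**Lemma 4.** *For $\Omega\ge1$ and $0<y\le\Omega$,*

$$\Big\langle\max_S\sum_{s\in S}\Psi_y(\Theta(s))\Big\rangle\le C\Omega y^{-1/2},\tag{17}$$

*where the maximum is over all $\delta$-separated sets. Moreover, under $P_N$ and for all $r\ge2$,*

$$\|\mu(B(\rho,r))\|_{5/4}\le Cr^4.\tag{18}$$

*Proof.* Work first under $P_\infty$. Since $\Psi_y(z+z')\le2\Psi_{y/2}(z)+2\Psi_{y/2}(z')$, Lemma 3 and (4) give, conditionally on the skeleton,

$$E\Psi_y(Y_t)\le Cq_t^3\delta^{-6}y^{-1/2},\qquad EY_t\le C(q_t^2\delta^{-4}+q_t^3\delta^{-6}).$$

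Note that $\sum_{t\le\sigma_r}q_t^3\le\Sigma_r^{3/2}$. For $Q=\sum_{t\ne t'}Y_tY_{t'}$, with both indices at most $\sigma_R$, conditional independence and Lemma 1(b) then give $E_\infty Q\le C$.

Either some $Y_t\ge Y/2$, or $Q\ge Y^2/2$. Therefore

$$\Psi_y(Y)\le2\sum_{t\le\sigma_R}\Psi_{y/2}(Y_t)+y^{-1/2}(2Q)^{3/4}.$$

Multiply by $W(\rho)$ and take expectations. By Hölder's inequality and (15), the last term contributes at most $C\delta^{-4}y^{-1/2}$.

In the first term we treat each indicator $I_a=I_a(\rho)$ separately. For $t\le\sigma_a$ we bound it by 1. Given the skeleton, it is independent of the discs swallowed after $\sigma_a$. Hence

$$E_\infty\Big[I_a\sum_{t\le\sigma_R}\Psi_{y/2}(Y_t)\Big]\le\frac C{\delta^6y^{1/2}}\,E_\infty\big[\Sigma_a^{3/2}+I_a\Sigma_R^{3/2}\big]\le\frac{Ca^6}{\delta^6y^{1/2}}.$$

Summing against the coefficients in (13), including the constant term, yields

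$$E_\infty[W(\rho)\Psi_y(Y)]\le C\delta^{-4}y^{-1/2}.$$

By (11), this bound transfers to regular explorations at finite volume. The others contribute at most

$$\|W(\rho)\|_4\,\|\Omega+\Pi_\delta\|_4\,P_N(\text{not regular})^{1/2}\le C\delta^{-4}\Omega^{-59}.$$

Since $y\le\Omega$, we conclude that

$$E_N[W(\rho)\Psi_y(\tilde Y)]\le C\delta^{-4}y^{-1/2}.\tag{19}$$

By (14), the sum in (17) is at most $\sum_eW(u_e)\Psi_y(\tilde Y(e))$, where $u_e$ is the origin of $e$. So (19) implies (17).

Finally, (8) gives $\mu(B(\rho,\delta))\le6\delta^4\min(\tilde Y,\Omega)$. Since $W\ge\delta^{-4}$, (19) gives $P_N(\tilde Y\ge y)\le Cy^{-3/2}$ for $y\le\Omega$. Taking $\delta=r$ proves (18) for $r^4\le N$. For larger $r$ it follows from $\mu\le6N$. ∎

The following deterministic fact connects $\Theta$ with necks.

**Lemma 5.** *Let $A\subset B(s,(L+1)\delta)$, and let $U$ be a union of components of $T\setminus A$ with $|U|\le N/2$. Suppose that the exploration attaining $\Theta(s)$ is regular. Then either $U$ lies in its hull $H_R$, or $U$ contains its hole and $\Theta(s)\ge\Omega/2$.*

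*Proof.* The set $A$ lies in the hull. The hole with its boundary is connected and avoids $A$, so it is either disjoint from $U$ or contained in it. In the latter case $V_R\ge N/2$. ∎

## 7. String susceptibility: the upper bound

Take $L=1$ and $2\le n\le2\Omega$. Let $X\ne o$ be a wall whose parent cell has seed $s$. Call a seed in $U(X)$ *far* if it lies outside $B(s,5\delta)$. Let $f(X)$ be the minimum of $\Omega/2$ and the number of far seeds.

We claim that the children $X$ of the cell $A_s$ satisfy

$$f(X)\le\Theta(s),\qquad\sum_Xf(X)\le2\Theta(s).$$

If the exploration attaining $\Theta(s)$ is not regular, this follows from $\Theta(s)\ge\Pi_\delta$. Suppose it is regular. The boundaries of all its swallowed discs lie within distance $R=3\delta$ of its origin. A far seed in the hull therefore lies inside a swallowed disc, at distance at least $\delta$ from that disc's boundary. There are at most $\sum_t\pi(D^t)\le\Theta(s)$ such seeds. By Lemma 5, at most one child has $U(X)$ not contained in the hull, and for it $f(X)\le\Omega/2\le\Theta(s)$. This proves the claim.

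The number of walls with $f(X)\ge n/4$ is consequently at most $\frac8n\sum_{s\in S}\Psi_{n/4}(\Theta(s))$. By (17), its mean is at most $C\Omega n^{-3/2}$.

Any remaining baby bubble with at least $n$ triangles has more than $n/4$ child cells with seeds in $B(s,5\delta)$. These give at least $n^2/16$ ordered pairs of seeds at distance less than $10\delta$, and different bubbles give different pairs. By (14), the total number of such pairs is at most

$$\sum_{d(u,u')<11\delta}W(u)W(u')\le\sum_uW(u)^2\,|B(u,11\delta)|.$$

By (1), (15), (18) and Hölder's inequality, this has mean at most $C\Omega$. The remaining bubbles thus contribute at most $C\Omega n^{-2}$, which proves the upper bound in (6).

## 8. The mother bubble

**Lemma 6.** *For every $L$ and $\epsilon>0$ there are $k$ and $\Omega_0$ with the following property. If $\Omega\ge\Omega_0$, then with $P_N$-probability at least $1-\epsilon$, in every $L$-partition:*

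- *the centre $o$ is a bubble with at least $\Omega/2k$ triangles;*
- *for each cell meeting $B(\rho,\delta)$, the path in $\mathcal T$ from that cell to $o$ contains at most $k$ cells.*

*Proof.* Fix $y\le\Omega/2$. Call a vertex *trapped* if it lies in a union $U$ of components of $T\setminus A$, where $A$ is contained in some ball of radius $L\delta$ and $y\delta^4\le|U|\le N/2$.

Fix a maximal $\delta$-separated set $S_0$. Every such $A$ lies in $B(s,(L+1)\delta)$ for some $s\in S_0$. By Lemma 5, either $\Theta(s)\ge\Omega/2$, or $U$ lies in the hull associated with $s$ and $\Theta(s)\ge y$. Using $\mu\le6N$ in the first case and (8) in the second,

$$\mu(\text{trapped vertices})\le12\delta^4\sum_{s\in S_0}\Psi_y(\Theta(s)).$$

By (17), $\rho$ is trapped with probability at most $Cy^{-1/2}$.

Let $K\ge1$ be an integer and $r=2(K+L)\delta$. Call $u$ *good* if it is not trapped and

$$|B(u,K\delta)|\ge y\delta^4,\qquad\sum_{u'\in B(u,r)}W(u')\le k.$$

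For $u=\rho$ and $\Omega\ge K^4$, the first inequality fails with probability at most $C(y/K^4)^{60}$. Exchanging the two summations in (1) bounds the mean of the sum by $E_N[W(\rho)\mu(B(\rho,r))]\le C(K+L)^4$.

Choosing $y$, $K$ and $k$ large in this order makes the probability that $\rho$ is not good as small as we like. By (1) and Markov's inequality, with probability at least $1-\epsilon$ both $\rho$ and at least half of all vertices are good.

On this event, take any $L$-partition. Call a cell *central* if it equals $o$ or is adjacent to $o$ in $\mathcal T$. A good vertex $u$ outside the central cells lies in some $U(X)$ whose parent cell is central. As $u$ is not trapped, $|U(X)|<y\delta^4$. So $B(u,K\delta)$ leaves $U(X)$ and meets that parent cell.

Hence the balls of radius $r/2$ around the central seeds cover all good vertices. Since $W\ge\delta^{-4}$, any such ball that contains a good vertex has at most $k\delta^4$ vertices. There are therefore $j\ge\Omega/2k$ central cells. For large $\Omega$ we have $j\ge4$, so $o$ is a bubble with $2j-4\ge j$ triangles.

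Finally, $B(\rho,K\delta)$ is connected and meets a central cell. It therefore meets every cell on the paths in the statement. By (14) and the goodness of $\rho$, it meets at most $k$ cells. ∎

Part (ii) of the theorem follows, after enlarging $k$. Lemma 6 bounds the central bubble from below. It has at most $2\Pi_\delta$ triangles, which (15) controls. Markov's inequality and Sec. 7 bound all other bubbles.

## 9. String susceptibility: the lower bound

We need necks that pinch wherever the seeds are placed. Remove from a rooted triangulation all triangles that have a vertex in $B(\rho,3\delta)$. What remains is a collection of discs, again called holes, whose boundary vertices are at distance exactly $3\delta$ from $\rho$ [8, Sec. 2.2]. Refilling a hole with another disc of the same perimeter changes neither the removed part nor the distances from $\rho$ to vertices outside that hole.

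**Lemma 7.** *For each $\delta\ge2$ there are $M_0\asymp\delta^4$ and a set $\mathcal G$ of rooted triangulations with $P_{M_0}(\mathcal G)\ge c$, whose members have the following properties.*

*(a) The diameter is at most $K_0\delta$, for a fixed integer $K_0$.*

*(b) Two of the holes each have at least $cM_0$ inner vertices. Their complement, called the tube, has fewer vertices than either hole has inner vertices.*

*(c) However these two holes are refilled and the seeds chosen, the Voronoi cell of a seed $s\in B(\rho,\delta)$ separates them. For $\delta=2$, this holds with probability at least $1/2$ over the ties.*

*Proof.* **Bounded $\delta$.** One example for each $\delta$ suffices. Take the strip of triangles $(u_i,u_{i+1},u_{i+2})$ on $100\delta$ vertices, glue two copies along their boundary, and put the root in the middle. Properties (a) and (b) are immediate.

A pair $\{u_i,u_{i+1}\}$ near the root separates the two ends. For $\delta\ge3$, the cell of a seed $u_i$ contains this pair. For $\delta=2$, the only other seed that can be adjacent to $u_{i+1}$ is $u_{i+3}$, so the cell contains the pair with probability at least $1/2$.

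**Thin Brownian discs.** For large $\delta$ we use the construction of the Brownian disc [15], as stated in [9, Sec. 2]. Run a Brownian motion until the time $\mathsf A$ at which it hits $-1$, and let $\zeta$ be its height above its running minimum. Given this path, let $\Lambda^0$ be the continuous centred Gaussian process with covariance $\min_{[t,t']}\zeta$. Let $\Lambda$ be $\Lambda^0$ plus a time change of $\sqrt3$ times an independent Brownian bridge.

Up to a positive reweighting, the disc is a quotient of $[0,\mathsf A]$ with Lebesgue measure. Its metric satisfies

$$|\Lambda_t-\Lambda_{t'}|\le\mathsf d(t,t')\le\Lambda_t+\Lambda_{t'}-2\min_{[t,t']}\Lambda,\tag{20}$$

and $\Lambda^0$ vanishes on its boundary.

With positive probability, $\mathsf A$ is close to 1, the bridge is small, and $\zeta$ is uniformly close to the tent function $\min(t,\mathsf A-t)$.

Given $\zeta$, every multiple of $\zeta$ lies in the support of $\Lambda^0$. Indeed, the support of a centred Gaussian law is the subspace annihilated by all continuous linear functionals of zero variance. For a finite signed measure $\eta$,

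$$\operatorname{Var}\int\Lambda^0d\eta=\int_0^\infty\sum_I\eta(I)^2\,dz,\qquad\int\zeta\,d\eta=\int_0^\infty\sum_I\eta(I)\,dz,$$

where $I$ runs over the components of $\{\zeta>z\}$. If the first integral vanishes, so does the second.

Thus $\Lambda$ is, with positive probability, arbitrarily close to any prescribed multiple of the tent. The two bounds in (20) then nearly coincide. The disc is close to a segment with uniform measure, and its boundary is close to one endpoint.

**Thin lattice discs.** Put $q=\delta^2$. By the convergence in [9], for large $\delta$ the following holds with probability at least $c$. The disc $D_q$ has between $\delta^4/2$ and $\delta^4$ inner vertices, and there is a map $\varphi$ from its vertices to $[0,100)$ such that:

- $d(u,u')/\delta$ differs from $|\varphi(u)-\varphi(u')|$ by at most $1/100$;
- $\varphi\le1$ on the boundary;
- each interval $[i,i+1)$ receives between $0.9\%$ and $1.1\%$ of the inner vertices.

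Close such a disc into a sphere with a history $\omega\in\mathcal H_q$. A step from perimeter $p$ has $Ev_t\le C\sqrt p$, so by Lemma 1(a) the mean volume of $\omega$ is at most $Cq^2$. Histories of volume at most $C\delta^4$ therefore have total $P_\infty$-probability at least $1/2$.

Each resulting sphere arises at most $C$ times, because the possible discs are disjoint and have at least $\delta^4/2$ inner vertices. By (16), these spheres have total Boltzmann probability at least $c\delta^{-6}$. All spheres with at least $\delta^4/2$ vertices together have probability at most $C\delta^{-6}$. For some $M_0\asymp\delta^4$, our spheres therefore have $P_{M_0}$-probability at least $c$.

Re-root uniformly. With probability at least $c$ we have $|\varphi(\rho)-50|\le1$. Geodesics of $D_q$ between points of $\{\varphi\ge55\}$ stay farther than $3\delta$ from $\rho$, so this set lies inside one hole. The same holds for $\{\varphi\le45\}$ together with $\omega$.

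For $s\in B(\rho,\delta)$, any path between these two sets has a vertex $u$ with $|\varphi(u)-\varphi(s)|\le1/\delta+1/100$. Then $d(u,s)\le1+\delta/50<\delta/2$. So the two holes are distinct and $B(s,\delta/2)$ separates them, which gives (c).

Each hole contains over $40\%$ of the inner vertices of $D_q$, and the tube consists of at most $11\%$ of them. This gives (b). Finally, $\operatorname{diam}T\le\delta\Pi_\delta$, so by (15) a large $K_0$ ensures (a) at an arbitrarily small cost in probability. ∎

We now enlarge the two holes in turn, adapting the gluing idea of [4]. Enlarging them keeps them the two largest holes, so the tube can always be recovered from the rooted triangulation. Fix a numbering of the two holes of each tube.

Let $\mathcal E$ be a set of such triangulations with $M$ vertices, in which a specified hole has at least $m$ inner vertices. Let $\mathcal E'$ consist of all triangulations with $M'\ge M$ vertices obtained by refilling that hole. Since $g_p$ is nondecreasing, (3) gives $x^{j'}\phi_p(j')/w(j')\ge x^j\phi_p(j)/w(j)$ for $j'\ge j$. Dividing by the total numbers of rooted spheres,

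$$P_{M'}(\mathcal E')\ge c\,(m/M)^{5/2}P_M(\mathcal E).\tag{21}$$

**Growing the baby universe.** Enlarge the first hole in $\mathcal G$ to obtain a set $\mathcal G_M$ with $M\ge M_0$ vertices. By (21), $P_M(\mathcal G_M)\ge c_1$ for a constant $c_1>0$.

Apply Lemma 6 with $L=K_0+1$ and $\epsilon=c_1/2$. Put $M_1=K_1n\delta^4$, where the integer constant $K_1\ge2k$ is large enough that $M_1\ge\max(M_0,\Omega_0\delta^4)$. For $M_1\le M\le2M_1$, the members of $\mathcal G_M$ that satisfy the conclusions of Lemma 6 form a set $\mathcal G'_M$ of probability at least $c_1/2$.

**Growing the mother universe.** Choose $c_0$ so small that $N>4M_1$. Enlarge the second hole in $\mathcal G'_M$ to obtain a set $\mathcal F_M$ with $N$ vertices. By (21), $P_N(\mathcal F_M)\ge c(M_0/M_1)^{5/2}$.

A member of $\mathcal F_M$ determines $M$ up to the former size of its second hole, which is less than $M_0$. It therefore belongs to at most $M_0$ of these sets. Their union $\mathcal F$ satisfies

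$$P_N(\mathcal F)\ge c\,\frac{M_1}{M_0}\Big(\frac{M_0}{M_1}\Big)^{5/2}\ge c\,n^{-3/2}.\tag{22}$$

**Finding the bubble.** Coarse-grain $T$, and suppose that with some root it belongs to $\mathcal F$. Let $T'\in\mathcal G'_M$ be a triangulation from which it was obtained. Before ties are broken, pick a seed $s\in B(\rho,\delta)$. By Lemma 7(c), its cell $A$ separates the two holes, with probability at least $1/2$ if $\delta=2$ and always otherwise.

Let $U^+$ be the component of $T\setminus A$ containing the second hole. It is a union of cells. Merge $U^+$ into $A$ and restore the old second hole. This gives an $L$-partition of $T'$, for two reasons:

- The merged cell is connected and avoids the first hole. By Lemma 7(a), it lies in $B(s,L\delta)$.
- A path from outside $U^+$ to the second hole must meet $A\subset B(\rho,2\delta)$, so it is longer than $\delta$. The remaining seeds thus stay $\delta$-separated, and the other cells stay inside their $\delta$-balls.

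A triangle with a vertex in $U^+$ has all its vertices in $U^+\cup A$. The merger therefore deletes the walls touching $U^+$ and leaves every other wall unchanged. By Lemma 6, one of the unchanged walls is a bubble $X$ with at least $M/2k\delta^4\ge n$ triangles, and the path from $A$ to $X$ contains at most $k$ cells.

The deleted part of $\mathcal T$ is connected, is attached to the rest at $A$, and has weight greater than $N/2$. It must contain the centre. Hence $X$ is a baby bubble of $T_\delta$, and $A$ is among the first $k$ cells on the path from $X$ to $o$.

**Counting.** Each baby bubble arises in this way from at most $k$ seeds $s$. Each such seed arises from at most $\mu(B(s,\delta))\le6M_0$ roots, because all edges at $B(s,\delta)$ lie in one tube. By (22),

$$\langle b_{\ge n}(\delta)\rangle\ge\frac12\cdot\frac{(6N-12)\,P_N(\mathcal F)}{6M_0k}\ge c\,\Omega\,n^{-3/2}.$$

This completes the proof of the theorem. ∎

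## 10. Conclusions

The effective homology of two-dimensional Euclidean quantum gravity encodes two universal exponents. The dependence of $\langle\beta_2\rangle$ on the resolution gives $d_H=4$, and the bubble volumes give $\gamma_{\rm str}=-1/2$. Both statements hold uniformly from $\delta=2$ to macroscopic resolutions, and for every way of choosing the seeds. The foam observed in [1] is therefore not an artefact of the cut-off or of the sampling algorithm.

Our bounds do not determine the amplitudes, which may depend on the coarse-graining rule. They control bubble volumes in windows $[n,Kn)$, rather than at each individual $n$. The proof relies on planar enumeration and does not extend to higher dimensions, but it provides an exact benchmark for the numerical methods intended for use there.
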